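# Exact Equilibria in Fisher Markets with Earning and Utility Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear Fisher markets in which buyers have utility limits and sellers have earning limits. With either kind of limit alone, equilibria can be computed in polynomial time. With both kinds, they can form a non-convex set or fail to exist. Garg, Hoefer and Mehlhorn showed that a condition called *money clearing* guarantees existence and places the search for an exact equilibrium in PPAD ∩ PLS = CLS. To our knowledge, no subexponential algorithm was known for this search, and the complexity of deciding existence in general was open.

We compute an exact equilibrium of any money-clearing market in deterministic time $L^{O(1+\log k)}$, where $L$ is the input length and $k$ is the number of buyers with a utility limit. Hence the problem is not CLS-hard unless all of CLS can be solved in quasi-polynomial time. We also settle the existence question: it is NP-complete, even when only one buyer has a utility limit.

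## 1 Introduction

In the linear Fisher market, buyers spend all their money and sellers part with all their goods. Two standard extensions relax these assumptions. A buyer with a *utility limit* stops spending once she is satiated, and a seller with an *earning limit* stops selling once he meets his revenue target. Each extension has a convex program and a polynomial-time algorithm [5, 2]. Their combination was introduced by Cole et al. [5], and it arises when maximizing Nash social welfare under budget-additive valuations.

Garg, Hoefer and Mehlhorn [9] showed that the combined model behaves differently. Its equilibria need not form a convex set, and money clearing is sufficient but not necessary for their existence. For money-clearing markets they gave an FPTAS, a polynomial-time algorithm for a constant number of buyers or goods, and membership in PPAD ∩ PLS, which equals CLS [8]. They identified this as the first market equilibrium problem in that class with no known polynomial-time algorithm. The question became sharper when Fisher markets with linear chores, which are also non-convex and in CLS, were proved CLS-complete [12].

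This paper shows that markets with limits are easier than markets with chores, unless all of CLS has quasi-polynomial algorithms. We compute an exact equilibrium of a money-clearing market in time $L^{O(1+\log k)}$ (Theorem 1). The bound is polynomial for every fixed number $k$ of buyers with utility limits, however many buyers and goods there are. We do not obtain polynomial time for unbounded $k$. Without money clearing, we prove that deciding existence is NP-complete, already for $k=1$ (Theorem 2).

Parts of our approach resemble the treatment of endogenous supply in Arctic auctions by Garg, Lock and Vazirani [10]. They freeze the endogenous quantities so that fixed-quantity machinery applies. They treat the buyer-side and seller-side Hall conditions separately, make progress on one while protecting the other, and reconcile the two at the end. We freeze the *spending* of buyers with utility limits. Comparing the two Hall conditions shows that the least prices of the frozen market are monotone in this spending. We then maintain a lower and an upper spending vector, each satisfying a one-sided condition, and bring them together. The polyhedral argument that gives rationality in [10] turns the result into an exact equilibrium.

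The main difficulty is that one upward sweep of prices, which suffices in [10], cannot be carried out efficiently here. A sweep that never passes an equilibrium ends at the cheapest one, and Theorem 2 shows that finding it is NP-hard even under money clearing. Our search therefore moves in both directions. A move up preserves everything already secured for the downward search, and vice versa.

### 1.1 Related Work

Polynomial-time algorithms for each kind of limit are given by Bei et al. [2]. We use their algorithm for earning limits as a subroutine.

Our search finds a fixed point of a monotone map on a grid. For this abstract problem, see the quasi-FPT query bound of Chen et al. [4] and the conditional time lower bounds of Batziou et al. [1]. We need a bound on time, and we prove one in full to keep the paper self-contained. We claim no priority for it as a statement about abstract monotone maps; our claims concern markets. A recursion with one size bound for each side goes back to Parys [14]. Two weight vectors whose product grows along the recursion come from OpenAI's algorithms for mean-payoff games [13]. Those algorithms use a translation property that our map lacks, and we replace it by a weighted-majority rule in the style of [11]. Reasoning about monotone completions of the queried values is in the spirit of [3].

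Our hardness proof uses the exponential staircases of Zadeh [16]. Encoding PARTITION by two oppositely perturbed staircases is an idea of Disser and Skutella [7]. We build the staircases from maximum–minimum gadgets, similar to those used for chores in [12].

### 1.2 Notation

Vectors are compared coordinatewise, and $\vee$ and $\wedge$ denote coordinatewise maximum and minimum. We write $[l,r]$ for the integer points between $l$ and $r$, $e_i$ for the $i$th unit vector, and $\alpha(S)=\sum_{i\in S}\alpha_i$.

## 2 The Fisher Market with Earning and Utility Limits

There is a set $B$ of buyers and a set $G$ of divisible goods in unit supply. Let $h=|B|+|G|$. Buyer $i$ has a budget $m_i>0$, values $u_{ij}\ge0$, and a utility limit $c_i\in(0,\infty]$. Good $j$ has an earning limit $d_j\in(0,\infty]$. Let $C$ be the set of buyers with $c_i<\infty$, and let $k=|C|$. As usual, every buyer values some good and every good is valued by some buyer.

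Multiplying all data by a common factor only rescales prices. We may therefore assume that the finite data are integers bounded by some $U\ge2$.

At prices $p\ge0$, buyer $i$ pays
$$\lambda_i(p)=\min\{p_j/u_{ij}: u_{ij}>0\}$$
per unit of utility. The pair $(i,j)$ is a *maximum bang per buck (mbpb) edge* if $u_{ij}>0$ and $p_j=u_{ij}\lambda_i(p)$. We write $\Gamma_p(\cdot)$ for neighborhoods in the graph of these edges.

**Definition 1** ([9]). Prices $p\ge 0$ and an allocation $x\ge0$ form a (thrifty and modest) *equilibrium* if $x$ is supported on mbpb edges and the following hold.

1. If $\lambda_i(p)>0$, buyer $i$ spends $\min\{m_i,c_i\lambda_i(p)\}$. If $\lambda_i(p)=0$, then $i\in C$ and $\sum_j u_{ij}x_{ij}=c_i$.
2. If $p_j>0$, good $j$ earns $p_j\sum_i x_{ij}=\min\{p_j,d_j\}$. If $p_j=0$, then $\sum_i x_{ij}\le1$.

At positive prices we describe the allocation by its money flow $f_{ij}=p_jx_{ij}$. Infinite limits are only a convenience: replacing them by $c_i=1+\sum_j u_{ij}$ and $d_j=1+\sum_i m_i$ does not change the equilibria.

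**Definition 2** ([9]). The market is *money clearing* if, for every $B'\subseteq B$, the total budget $m(B')$ is at most the total earning limit of the goods valued by some buyer in $B'$.

### 2.1 From Approximate to Exact Equilibria

To deal with free goods, we put a small floor $\mu$ under each buyer's spending. Set
$$\mu=\frac1{2hU^h},\qquad \delta=\mu\,(h^2U/\mu)^{-h^2},\qquad \psi_i(\lambda)=\min\{m_i,\max\{\mu,c_i\lambda\}\}\quad(i\in C).$$

A *floored $\xi$-equilibrium* consists of prices $p>0$ and a money flow on mbpb edges such that:

- every good $j$ earns $\min\{p_j,d_j\}$;
- every buyer $i\notin C$ spends $m_i$;
- every buyer $i\in C$ spends within $\xi$ of $\psi_i(\lambda_i(p))$.

**Proposition 1.** *From a rational floored $\delta$-equilibrium, an exact equilibrium can be computed in polynomial time. Its bit size is polynomial in $L$.*

*Proof.* Record the *type* of the given solution: its set $E$ of mbpb edges, the linear piece of $\min\{\cdot,d_j\}$ containing each $p_j$, and the linear piece of $\psi_i$ containing each $\lambda_i$. Minimize $\xi$ over nonnegative $(p,\lambda,f,\xi)$ subject to the following constraints.

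- $u_{ij}\lambda_i\le p_j$ for all $i,j$, with equality on $E$, and $f_{ij}=0$ outside $E$.
- Each $p_j$, and each $\lambda_i$ with $i\in C$, lies in its recorded piece.
- $\sum_i f_{ij}=\min\{p_j,d_j\}$ for all $j$.
- $\sum_j f_{ij}=m_i$ for $i\notin C$, and $|\sum_j f_{ij}-\psi_i(\lambda_i)|\le\xi$ for $i\in C$.

With the pieces fixed, this is a linear program in at most $h^2$ variables. After multiplying the rows that contain $\mu$ by $1/\mu$, all coefficients are integers of absolute value at most $U/\mu$. By Cramer's rule, the optimum is either $0$ or at least $(h^2U/\mu)^{-h^2}>\delta$. The given solution shows that it is at most $\delta$, so it is $0$.

Compute an optimal vertex [15]. Every buyer spends a positive amount, so she has an edge in $E$ to a good of positive price. Hence $\lambda_i=\lambda_i(p)>0$. Every good is valued by someone, so $p>0$. We thus have a floored $0$-equilibrium, and Lemma 1 completes the proof. ∎

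**Lemma 1.** *A floored $0$-equilibrium can be converted into an equilibrium in polynomial time.*

*Proof.* Say that $i\in C$ *overspends* if $c_i\lambda_i<\mu$. Start a set $Z$ with all goods bought by overspending buyers. While some buyer values a good in $Z$ and buys a good outside $Z$, add the latter to $Z$.

The initial goods cost at most $U\mu$. Each added good costs at most $U$ times as much as a good already in $Z$. All prices in $Z$ are therefore at most $\mu U^{|G|}$, and $Z$ earns at most $1/2$ in total.

Let $B_Z$ be the buyers who value a good in $Z$. They buy only from $Z$, and nobody else buys from $Z$. Each $i\in B_Z$ spends at most $1/2<m_i$. So $i\in C$, she spends at least $c_i\lambda_i$, and her bundle has linear value at least $c_i$. Shrink her bundle until its value is exactly $c_i$, and set all prices in $Z$ to zero.

Definition 1 now holds for $Z$ and $B_Z$. The remaining buyers do not overspend and value no good in $Z$, so it holds for them and for the remaining goods as well. ∎

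## 3 Solving Money-Clearing Markets

In Sections 3–5 the market is money clearing.

### 3.1 Preliminaries

For $0<b\le m$, the *frozen market* $\mathcal M(b)$ has budgets $b$, the original values and earning limits, and no utility limits. It is again money clearing. We use the following result of Bei et al. [2]: *a money-clearing market with rational data and no utility limits has an equilibrium, and a rational one can be computed in polynomial time.* Its prices are positive by Definition 1. This also settles the case $k=0$, so we assume $k\ge1$.

Equilibrium prices $p$ of $\mathcal M(b)$ satisfy two Hall conditions:
$$b(B')\le\sum_{j\in\Gamma_p(B')}\min\{p_j,d_j\}\qquad\text{for all }B'\subseteq B,\tag{1}$$
$$\sum_{j\in S}\min\{p_j,d_j\}\le b(\Gamma_p(S))\qquad\text{for all }S\subseteq G.\tag{2}$$

**Lemma 2.** *One can compute in polynomial time an equilibrium of $\mathcal M(b)$ whose prices $p(b)$ lie below every positive price vector satisfying (1). Consequently, $b\le b'$ implies $p(b)\le p(b')$.*

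*Proof.* Compute an equilibrium flow $f$, and let $E_j>0$ be the earning of good $j$. Minimize $\sum_j p_j$ over $(p,\lambda)$ subject to the following constraints:

- $u_{ij}\lambda_i\le p_j$, with equality on the support of $f$;
- $p_j=E_j$ if $E_j<d_j$, and $p_j\ge d_j$ otherwise.

This linear program is feasible, and each feasible $p$ forms an equilibrium with $f$. Let $p$ be optimal.

Suppose that $q>0$ satisfies (1) and that $\theta=\max_j p_j/q_j>1$. Let $S$ be the set of goods attaining this maximum, and let $B'=\Gamma_p(S)$. Each $i\in B'$ has $\lambda_i(p)\ge\theta\lambda_i(q)$. So every $j\in\Gamma_q(i)$ satisfies $p_j\ge u_{ij}\lambda_i(p)\ge\theta q_j$, which gives $\Gamma_q(B')\subseteq S$. Applying (1) at $q$ and (2) at $p$,
$$b(B')\le\sum_{j\in S}\min\{q_j,d_j\}\le\sum_{j\in S}\min\{p_j,d_j\}\le b(B').$$

Equality holds throughout. Hence $p_j>q_j\ge d_j$ on $S$, and under $f$ the buyers in $B'$ spend only on $S$. Multiply $p_j$ for $j\in S$ and $\lambda_i$ for $i\in B'$ by a factor slightly below $1$. No buyer outside $B'$ has an mbpb edge to $S$, so all constraints still hold. This contradicts optimality.

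Finally, $p(b')$ satisfies (1) for $b'$, and therefore for every $b\le b'$. ∎

We measure spending in units of $\delta$. For an integer vector $z\in\prod_{i\in C}[\mu/\delta,m_i/\delta]$, let $b(z)$ equal $\delta z_i$ on $C$ and $m_i$ elsewhere. Define
$$F_i(z)=\big\lfloor\psi_i\big(\lambda_i(p(b(z)))\big)/\delta\big\rfloor\qquad(i\in C).$$

By Lemma 2, $F$ is a monotone map of this grid into itself, and it can be evaluated in polynomial time. If $F(z)=z$, then the equilibrium of $\mathcal M(b(z))$ from Lemma 2 is a floored $\delta$-equilibrium. Each coordinate takes at most $N=U/\delta$ values, and $\log N$ is polynomial in $L$.

Fix a box $[l,r]$. A coordinate $i$ is *free* if $l_i<r_i$.

**Definition 3.** An *ascent* in $[l,r]$ is the endpoint $v$ of a walk in the box that starts at $l$ and makes steps $z\to z+e_i$ only when $F_i(z)>z_i$. Its *support* is $\{i:v_i>l_i\}$. A *descent* is the endpoint $w$ of a walk that starts at $r$ and makes steps $z\to z-e_i$ only when $F_i(z)<z_i$. Its support is $\{i:w_i<r_i\}$.

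Given positive weights $\alpha$ and $\beta$, an ascent is *light* if its support has $\alpha$-weight at most $1$. A descent is light if its support has $\beta$-weight at most $1$. A point $z\in[l,r]$ is a *separator* if $v\le z\le w$ for all light ascents $v$ and all light descents $w$.

Every point on the walk to a light ascent is itself a light ascent, and likewise for descents.

For $z\in[l,r]$, let $z^\uparrow$ be obtained by adding $1$ to each coordinate with $z_i<r_i$ and $F_i(z)>z_i$. Define $z^\downarrow$ symmetrically.

### 3.2 An Overview of the Algorithm

The algorithm maintains spending vectors $l\le r$ with $F(l)\ge l$ and $F(r)\le r$. At $l$ every buyer in $C$ is willing to spend at least her frozen amount, and at $r$ none wants to raise it by a full unit. Each iteration computes a separator and uses it to halve the range of one coordinate.

**The outer loop.** Let $Q\subseteq[l,r]$ be the set of points at which $F$ was evaluated while computing the separator. Define
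$$F^+(z)=r\wedge\bigwedge_{q\in Q,\;q\ge z}F(q),\qquad F^-(z)=l\vee\bigvee_{q\in Q,\;q\le z}F(q).$$
These are monotone maps of $[l,r]$ into itself. They agree with $F$ on $Q$, and $F^-\le F\le F^+$.

> **Algorithm 1: Solving a money-clearing market.**
>
> 1. Set $l_i=\mu/\delta$ and $r_i=m_i/\delta$ for $i\in C$.
> 2. While $l\ne r$:
>    - Compute $z=\text{Separate}(l,r,\alpha,\beta)$ with all weights equal to $1/k$, recording $Q$.
>    - Choose a free coordinate $i$. If $z_i\le\lfloor(l_i+r_i)/2\rfloor$, replace $r$ by the least fixed point of $F^+$. Otherwise, replace $l$ by the greatest fixed point of $F^-$.
> 3. Compute the equilibrium of $\mathcal M(b(l))$ from Lemma 2 and apply Proposition 1.

**The pivot.** The procedure Separate moves a pivot through $T=13\lceil\log_2(2kN)\rceil$ rounds. Each round either raises or lowers it by a recursive call in which one side's weights are multiplied by $\rho=48/47$.

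The direction is chosen so that no final position is consistent with most of the moves. Let $y^t$ be the pivot at the start of round $t$. The round *agrees* with a pair $(i,a)$, where $l_i\le a\le r_i$, if it is a raising round and $a>y^t_i$, or a lowering round and $a<y^t_i$. The *score* of a pair is $2^g$, where $g$ counts the earlier rounds that agreed with it. Let $W^t_>$ and $W^t_<$ be the total scores of the pairs with $a>y^t_i$ and with $a<y^t_i$, respectively.

> **Algorithm 2: Separate$(l,r,\alpha,\beta)$.**
>
> 1. If $\alpha_i\beta_i>1$ for every free $i$, return the vector equal to $l_i$ where $\alpha_i>1$ and to $r_i$ elsewhere.
> 2. Set $o=\lfloor(l+r)/2\rfloor$ and $y^0=o^\uparrow$.
> 3. For $t=0,\dots,T-1$:
>    - If $W^t_>\le W^t_<$, *raise*: set $y^{t+1}=\text{Separate}(y^t,r,\rho\alpha,\beta)^\uparrow$.
>    - Otherwise, *lower*: set $y^{t+1}=\text{Separate}(l,y^t,\alpha,\rho\beta)^\downarrow$.
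> 4. Set $y=y^T$. Let $D$ be the set of $i$ with $y_i\le y^t_i$ in at least $T/6$ raising rounds $t$. Set $(\alpha'_i,\beta'_i)=(4\alpha_i,\beta_i/2)$ for $i\in D$, and $(\alpha'_i,\beta'_i)=(\alpha_i/2,4\beta_i)$ otherwise. Compute $z=\text{Separate}(l,r,\alpha',\beta')$.
> 5. If $y\le o$, replace $z$ by $z\wedge y$. If $y_i>o_i$ for every free $i$, replace $z$ by $z\vee y$.
> 6. Compute $z^+=\text{Separate}(y,y\vee z,\alpha,\beta)$ and $z^-=\text{Separate}(y\wedge z,y,\alpha,\beta)$. Return $z^++z^--y$.

The arrows in steps 2 and 3 refer to the box $[l,r]$.

### 3.3 Properties of the Algorithm

We prove five lemmas, which use only the monotonicity of $F$. Lemmas 3 and 4 show that each move protects both sides. Lemmas 5 and 6 show that every light ascent or descent is handled by $y$ or by $z$. Lemma 7 shows that the last two calls are smaller.

In Lemmas 4 and 6 we assume that the recursive calls return separators. Proposition 2 will justify this by induction.

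**Lemma 3.** *The following statements hold, as do their mirror images with the order reversed.*

*(a) Let $v$ be an ascent in $[l,r]$, let $[l',r']\subseteq[l,r]$, and suppose $v\le r'$. Then $v\vee l'$ is an ascent in $[l',r']$, and its support is contained in that of $v$.*

*(b) If $v\le z$ and $v\to v+e_i$ is a step of an ascending walk, then $v+e_i\le z^\uparrow$.*

*(c) If $w$ is a descent and $w\ge z$, then $w\ge z^\uparrow$.*

*Proof.* (a) Join every point of the walk with $l'$. A step $z\to z+e_i$ disappears if $z_i<l'_i$. Otherwise it remains legal, since $F_i(z\vee l')\ge F_i(z)>z_i$.

(b) Only the case $z_i=v_i<r_i$ matters. There $F_i(z)\ge F_i(v)>z_i$.

(c) Only the case $z_i=w_i<r_i$ matters. The walk last lowered coordinate $i$ at a point $w'\ge w$ with $w'_i=w_i+1$. So $F_i(z)\le F_i(w')\le w_i=z_i$, and coordinate $i$ is not raised. ∎

The next lemma plays the role of the hybrid invariant in [10].

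**Lemma 4.** *A light ascent that lies below $y^t$ lies below all later pivots. A light descent that lies above $y^t$ lies above all later pivots.*

*Proof.* Let $v\le y^t$ be a light ascent. A raising round gives $y^{t+1}\ge y^t\ge v$. In a lowering round, $v$ is an ascent in $[l,y^t]$ and $\alpha$ is unchanged, so the call returns a point above $v$. The mirror image of Lemma 3(c) then gives $v\le y^{t+1}$. The proof for descents is symmetric. ∎

**Lemma 5.** *Every $i\notin D$ satisfies $y_i\ge y^t_i$ in at least $T/6$ lowering rounds.*

*Proof.* Each round agrees with at most half of the total score, so the total grows by a factor of at most $3/2$ per round. If $g$ rounds agree with the pair $(i,y_i)$, then $2^g\le kN(3/2)^T$. Hence $g\le T/13+0.585\,T<2T/3$.

More than $T/3$ rounds therefore fail to agree with $(i,y_i)$. Each of them is a raising round with $y_i\le y^t_i$ or a lowering round with $y_i\ge y^t_i$. For $i\notin D$, fewer than $T/6$ are of the first kind. ∎

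**Lemma 6.** *After step 5, every light ascent lies below $y$ or below $z$, and every light descent lies above $y$ or above $z$.*

*Proof.* We first prove this at the end of step 4. Let $v\not\le y$ be a light ascent with support $S$. Fix a raising round $t$, and let $\hat z$ be the point returned by its recursive call.

By Lemma 4, $v\not\le\hat z$. Let $v'$ be the first point on the walk to $v$ that is not below $\hat z$. Lemma 3(b) gives $v'\le y^{t+1}$, so $v'\le y$ by Lemma 4.

By Lemma 3(a), $v'\vee y^t$ is an ascent in $[y^t,r]$. It is not below $\hat z$, so it is not light for the weights $\rho\alpha$. Thus $S'=\{i:v'_i>y^t_i\}\subseteq S$ has $\alpha(S')>47/48$. On $S'$ we have $y_i\ge v'_i>y^t_i$. Hence
$$\alpha(\{i\in S:y_i\le y^t_i\})<1/48.$$

Summing over the raising rounds gives $\alpha(S\cap D)\cdot T/6\le T/48$, that is, $\alpha(S\cap D)\le1/8$. Therefore $\alpha'(S)\le4\cdot\frac18+\frac12=1$. So $v$ is light for $\alpha'$, and $v\le z$.

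Now let $w\not\ge y$ be a light descent with support $S$. The symmetric argument and Lemma 5 give $\beta(S\setminus D)\le1/8$. So $\beta'(S)\le1$, and $w\ge z$.

It remains to check step 5. Suppose $y\le o$, and let $v$ be a light ascent. If its walk left $[l,o]$, the first point outside would lie below $y^0$ by Lemma 3(b). It would then lie below $y\le o$ by Lemma 4, which is impossible. So $v\le o\le y^0$, and hence $v\le y$. All light ascents are thus below $y$, and lowering $z$ preserves the claim.

Suppose instead that $y_i>o_i$ for all free $i$. Let $w$ be a light descent, and let $w'$ be the last point on its walk with $w'\ge o$. Lemmas 3(c) and 4 give $w'\ge y$. A further step would then stay above $o$, so $w'=w$. All light descents are thus above $y$, and raising $z$ preserves the claim. ∎

Define the *size* of a box as $\sum_i\lceil\log_2(r_i-l_i+1)\rceil$. Restricting a free coordinate to $[l_i,o_i]$ or to $[o_i+1,r_i]$ lowers the size.

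**Lemma 7.** *Each box in step 6 has smaller size than $[l,r]$, and the sum of their sizes is at most the size of $[l,r]$.*

*Proof.* The two boxes lie in $[l,r]$ and have disjoint sets of free coordinates. This gives the bound on the sum.

Since step 1 did not apply, $[l,r]$ has positive size, so a one-point box is smaller. If $[y,y\vee z]$ is not a point, step 5 ensures that $y_i>o_i$ for some $i$. If $[y\wedge z,y]$ is not a point, step 5 ensures that $y_i\le o_i$ for some $i$ that is free in $[l,r]$. In each case, coordinate $i$ is confined to one half of its range. ∎

## 4 Correctness of the Algorithm

Define the *rank* of a call as the least integer $R\ge0$ with $\rho^R\alpha_i\beta_i>1$ for all $i$. Calls of rank $0$ end in step 1. The calls in steps 3 and 4 multiply every product $\alpha_i\beta_i$ by $\rho$ or by $2$, so they have smaller rank.

**Proposition 2.** *For every monotone $F$, Separate terminates and returns a separator.*

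*Proof.* We use induction on the rank and then on the size, which Lemma 7 permits.

In step 1, each free $i$ has $\alpha_i>1$ or $\beta_i>1$. In the first case, all light ascents have $v_i=l_i$. In the second, all light descents have $w_i=r_i$. So the output is a separator.

Otherwise, the output equals $z^+_i$ where $z_i>y_i$, equals $z^-_i$ where $z_i<y_i$, and equals $y_i=z_i$ elsewhere. Let $v$ be a light ascent. Lemma 6 leaves two cases.

**Case 1: $v\le y$.** Where $z_i\ge y_i$, the output is at least $y_i\ge v_i$. By Lemma 3(a), $v\vee(y\wedge z)$ is a light ascent in $[y\wedge z,y]$. So $v\le z^-$, which covers the other coordinates.

**Case 2: $v\le z$.** Where $z_i\le y_i$, the output is at least $z_i\ge v_i$. By Lemma 3(a), $v\vee y$ is a light ascent in $[y,y\vee z]$. So $v\le z^+$, which covers the other coordinates.

The argument for descents is symmetric. ∎

**Proposition 3.** *Algorithm 1 returns an exact equilibrium after at most $k\lceil\log_2N\rceil$ iterations.*

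*Proof.* We show that each iteration preserves $F(l)\ge l$ and $F(r)\le r$, and lowers the size of $[l,r]$. Both inequalities hold initially.

Separate is deterministic, and $F^+$ and $F^-$ agree with $F$ on $Q$. So it returns the same point $z$ for all three maps. With weights $1/k$, every ascent and every descent is light.

Let $r'$ be the least fixed point of $F^+$. By induction along the walk, every ascent $v$ for $F^+$ satisfies $v\le F^+(v)\le r'$. A walk that cannot be extended therefore ends at a fixed point, which must be $r'$. So $r'$ is an ascent for $F^+$, and Proposition 2 gives $r'\le z$. Moreover, $F(r')\le F^+(r')=r'$. Symmetrically, the greatest fixed point $l'$ of $F^-$ satisfies $l'\ge z$ and $F(l')\ge l'$.

Either update therefore preserves the invariant and confines coordinate $i$ to one half of its range. When $l=r$, we have $F(l)=l$. This gives a floored $\delta$-equilibrium, and Proposition 1 applies. ∎

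## 5 The Running Time

**Theorem 1.** *Algorithm 1 computes an exact rational equilibrium of a money-clearing market in time $L^{O(1+\log k)}$, where $L$ is the input length and $k\ge1$ is the number of buyers with a finite utility limit.*

*Proof.* Correctness is Proposition 3. Let $\Sigma=k\lceil\log_2N\rceil$, which bounds all sizes. Both $\Sigma$ and $T$ are polynomial in $L$.

**Step 1: calls with unchanged weights.** Take a call of size $\sigma\ge1$ and the tree generated from it by step 6 alone. We claim that this tree has at most $2\sigma-1$ nodes of positive size. We use induction and Lemma 7. If both children have positive size, the count is at most $1+(2\sigma-2)$. If only one does, it is at most $1+(2(\sigma-1)-1)$. If neither does, it is $1$. The whole tree therefore has at most $4\Sigma$ nodes.

**Step 2: calls with larger weights.** Each node of this tree makes at most $T+1$ calls of smaller rank. Initially $\alpha_i\beta_i=k^{-2}$, so the rank is $O(1+\log k)$. The total number of calls is $(\Sigma T)^{O(1+\log k)}=L^{O(1+\log k)}$.

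**Step 3: work per call.** A call evaluates $F$ at most $T+1$ times outside its children. For each $i$, the score of $(i,a)$ is a step function of $a$ with $O(T)$ pieces, so $W^t_>$ and $W^t_<$ can be computed in polynomial time. The weights have $O(1+\log k)$ bits.

**Step 4: the outer loop.** Each coordinate of $F^+$ takes at most $|Q|+1$ values. Iterating $F^+$ from $l$ gives an increasing sequence, so it reaches the least fixed point within $k(|Q|+1)$ steps. The same holds for $F^-$ started at $r$. This work is polynomial in $|Q|$ and $L$, and there are at most $\Sigma$ iterations. ∎

**Corollary 1.** *Computing an exact equilibrium of a money-clearing market is not CLS-hard under polynomial-time reductions, unless every problem in CLS can be solved in time $L^{O(\log L)}$.*

## 6 The Complexity of Existence

**Theorem 2.** *The following problems are NP-complete, even when only one buyer has a finite utility limit.*

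1. *Decide whether a given market has an equilibrium.*
2. *Decide whether a given money-clearing market has an equilibrium in which a given good costs at most a given amount.*

For membership in NP, guess the set $Z$ of free goods. Satiating the buyers who value $Z$ from $Z$ is a linear feasibility problem. For the rest of the market, guess the mbpb edges and the linear pieces of $\min\{p_j,d_j\}$ and $\min\{m_i,c_i\lambda_i\}$. Definition 1 then becomes a linear system, as in Proposition 1. Strict positivity of the remaining prices, and the price bound, can be tested by linear programming.

For hardness, we build a market in which equilibria correspond to the points where a nearly straight line meets the sum of two staircases. The line stays above the sum unless a pair of corresponding steps is aligned.

### 6.1 The Construction

Take a PARTITION instance $\pi_1,\dots,\pi_{n-3}$ of positive integers. It is solvable if some signed sum $\sum\pm\pi_i$ is zero. Set
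$$(a_1,\dots,a_n)=(1,4\pi_1,\dots,4\pi_{n-3},1,0),\qquad w_\ell=2^{n-\ell},\qquad M=2^n,$$
$$\varepsilon=\frac1{8\sum_\ell a_\ell},\qquad \eta=\frac{\varepsilon}{40M^2},\qquad P=\eta^{-4}.$$

Every even integer $j\in[2,M-2]$ has a unique representation $j=\sum_{\ell\le q}\kappa_\ell w_\ell$ with $1\le q\le n-1$, $\kappa_\ell=\pm1$ and $\kappa_1=1$. Conversely, every such sum is an even integer in this range. Put $\sigma_j=\sum_{\ell\le q}\kappa_\ell a_\ell$. This number is odd when $q<n-1$. When $q=n-1$, it equals $1\pm1+4\sum\pm\pi_i$. Hence **some $\sigma_j$ is zero if and only if the PARTITION instance is solvable.**

There are two main goods. Good $R$ has no earning limit, and good $A$ has limit
$$d_A=2/\eta-2+\varepsilon+2M<3/\eta.$$

There are two main buyers.

- The *anchor* has budget $P+d_A$. She values $R$ at $1$ and $A$ at $1+\eta$.
- The *limited buyer* has budget $3/\eta$ and utility limit $c=2/(\eta P)$. She values only $A$, at $1$.

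No other buyer has a utility limit.

We add two gadgets, one for each sign $\pm$. Within a gadget, put $X_0=A$, $Y_0=R$ and $\gamma_\ell=1/(1+\eta(w_\ell\pm\varepsilon a_\ell))$. Level $\ell=1,\dots,n$ has two new goods $X_\ell,Y_\ell$ and three buyers, each with budget $M$. Its *inputs* are $X_{\ell-1}$ and $Y_{\ell-1}$.

- For each input, a *max buyer* values that input at $1$ and $X_\ell$ at $\gamma_\ell$.
- One *min buyer* values both inputs and $Y_\ell$ at $1$.

For $\ell<n$, the earning limits of $X_\ell$ and $Y_\ell$ are $M+w_\ell$ and $2M-w_\ell$. For $\ell=n$, they are $w_n$ and $M-w_n$. All data are rational and have polynomial length.

### 6.2 Properties of the Gadgets

Fix one gadget and let $s_\ell=\eta^{-1}\ln(1/\gamma_\ell)$. Since $x-x^2/2\le\ln(1+x)\le x$ for $x\ge0$,
$$\sum_\ell|s_\ell-(w_\ell\pm\varepsilon a_\ell)|\le\eta M^2/2=\varepsilon/80,\qquad\text{and so}\qquad\sum_\ell|s_\ell-w_\ell|<1/4.\tag{3}$$

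Let $\operatorname{Sgn}(t)$ be $\{1\}$, $\{-1\}$ or $[-1,1]$ for $t>0$, $t<0$ and $t=0$, respectively. Define $J_{n+1}(t)=\{0\}$ and
$$J_\ell(t)=\{\kappa\,(w_\ell+I):\ \kappa\in\operatorname{Sgn}(t),\ I\in J_{\ell+1}(|t|-s_\ell)\}.$$
By induction, every element of $J_{\ell+1}(t)$ has absolute value at most $w_\ell-1$.

**Lemma 8.** *Fix prices $p_A,p_R\ge P$ and let $t=\eta^{-1}\ln(p_A/p_R)$. Suppose the gadget's buyers and new goods satisfy Definition 1. Then the gadget pays $M-I$ to $A$ and $M+I$ to $R$ for some $I\in J_1(t)$. Conversely, every $I\in J_1(t)$ arises in this way.*

*Proof.* All prices are positive, since each good is valued by a buyer without a utility limit. At level $\ell$, let $\xi_\ell$ and $\xi'_\ell$ be the amounts spent on $X_\ell$ by the max buyers of $X_{\ell-1}$ and $Y_{\ell-1}$. Let $\zeta_\ell$ and $\zeta'_\ell$ be the amounts the min buyer spends on $X_{\ell-1}$ and $Y_{\ell-1}$. All four are zero for $\ell=n+1$. The earning limits of $X_\ell$ and $Y_\ell$ read
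$$\xi_\ell+\xi'_\ell\le w_\ell+\xi_{\ell+1}-\zeta_{\ell+1},\qquad \zeta_\ell+\zeta'_\ell\ge w_\ell-\xi'_{\ell+1}+\zeta'_{\ell+1}.\tag{4}$$

Downward induction gives $\xi_\ell+\xi'_\ell\le2w_\ell-1<M$, and then $\zeta_\ell+\zeta'_\ell\ge1$. So both max buyers buy their inputs, and the min buyer buys some input. Therefore
$$p_{X_\ell}\ge\gamma_\ell\max\{p_{X_{\ell-1}},p_{Y_{\ell-1}}\},\qquad p_{Y_\ell}\ge\min\{p_{X_{\ell-1}},p_{Y_{\ell-1}}\}.\tag{5}$$
Every new good thus costs at least $Pe^{-\eta M}>2M$. It earns exactly its limit, so (4) holds with equality.

Put $I_\ell=\xi_\ell-\zeta_\ell$. A second downward induction shows that both left-hand sides in (4) equal $V_\ell=w_\ell+I_{\ell+1}\in[1,2w_\ell-1]$, that $\xi'_\ell-\zeta'_\ell=-I_\ell$, and that $|I_\ell|\le V_\ell$. In particular, some max buyer buys $X_\ell$ and the min buyer buys $Y_\ell$. So (5) also holds with equality.

Let $t_\ell=\eta^{-1}\ln(p_{X_\ell}/p_{Y_\ell})$. Then $t_0=t$ and $t_\ell=|t_{\ell-1}|-s_\ell$. If $t_{\ell-1}>0$, the mbpb conditions force $\xi'_\ell=\zeta_\ell=0$, so $I_\ell=V_\ell$. If $t_{\ell-1}<0$, they force $I_\ell=-V_\ell$. Hence $I_\ell\in J_\ell(t_{\ell-1})$ for all $\ell$. Level $1$ pays $M-I_1$ to $A$ and $M+I_1$ to $R$.

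For the converse, define prices by equality in (5). Unfold the definition of $J_1(t)$ to obtain $I_1=I,I_2,\dots,I_n$, and set
$$\xi_\ell=\zeta'_\ell=(V_\ell+I_\ell)/2,\qquad \xi'_\ell=\zeta_\ell=(V_\ell-I_\ell)/2.$$
Each max buyer spends the rest of her budget on her input, and each min buyer spends the rest on $Y_\ell$. This uses only mbpb edges and satisfies (4) with equality. ∎

**Lemma 9.** *For $t>0$, the map $J_1$ is a nondecreasing staircase rising from $1$ to $M-1$. It has one jump for each even $j\in[2,M-2]$, at a point $\tau_j$ with*
$$|\tau_j-(j\pm\varepsilon\sigma_j)|\le\varepsilon/80\qquad\text{and}\qquad|\tau_j-j|<1/4.$$
*There $J_1(\tau_j)=[j-1,j+1]$, and $J_1$ is constant between jumps.*

*Proof.* We show by downward induction that $J_\ell$ is an odd staircase rising from $-(2w_\ell-1)$ to $2w_\ell-1$. Its jumps lie at the sums $\sum_{i=\ell}^{q}\kappa_is_i$ with $\ell-1\le q\le n-1$. At such a point it rises from $j-1$ to $j+1$, where $j=\sum_{i=\ell}^q\kappa_iw_i$.

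This holds for $J_n=\operatorname{Sgn}$. For $\ell<n$, (3) places all jumps of $J_{\ell+1}$ inside $(-s_\ell,s_\ell)$. For $t>0$ we have $J_\ell(t)=w_\ell+J_{\ell+1}(t-s_\ell)$, which is a shifted copy of $J_{\ell+1}$ starting at height $1$. The negative side is its reflection, and $J_\ell(0)=[-1,1]$. This proves the claim, and (3) gives the bounds on $\tau_j$. ∎

### 6.3 Proof of Theorem 2

Write $J^\pm$ and $\tau^\pm_j$ for the staircases and jump points of the two gadgets.

**Step 1: the balance equation.** Consider an equilibrium. The anchor spends some $\varphi\le d_A$ on $A$, and hence at least $P$ on $R$. So $p_R\ge P$ and $p_A\ge(1+\eta)p_R$. Thus $t=\eta^{-1}\ln(p_A/p_R)>1/2$, and $A$ earns exactly $d_A$.

The limited buyer's budget exceeds $d_A$, so she spends
$$cp_A=\frac2\eta\cdot\frac{p_R}{P}\,e^{\eta t}\ge\frac2\eta+2t.$$
By Lemma 8, there are $I^\pm\in J^\pm(t)$ for which the earnings of $A$ give
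$$I^++I^-=cp_A+\varphi-2/\eta+2-\varepsilon\ \ge\ 2t+2-\varepsilon.\tag{6}$$

**Step 2: unsolvable instances.** Suppose all $|\sigma_j|\ge1$. Let $j\ge0$ be the even integer with $j-\frac12\le t<j+\frac32$. Lemma 9 gives $I^\pm\le j+1$. There are three cases.

- If $j=0$, then $I^++I^-\le2<2t+1$.
- If $j\ge M$, or if $2\le j\le M-2$ and $t<\max\{\tau^+_j,\tau^-_j\}$, then one of $I^\pm$ is at most $j-1$. So $I^++I^-\le2j\le2t+1$.
- Otherwise $t\ge\max\{\tau^+_j,\tau^-_j\}\ge j+\frac{79}{80}\varepsilon$. So $I^++I^-\le2j+2<2t+2-\varepsilon$.

Each case contradicts (6), so there is no equilibrium.

**Step 3: solvable instances.** Suppose $\sigma_j=0$, and let $t^*=j+\varepsilon/80$. The pairs $(t,I)$ with $t^*\le t\le M$ and $I\in J^+(t)+J^-(t)$ form a connected polygonal path. Along this path, set
$$p_R=P+d_A+2M+I,\qquad p_A=e^{\eta t}p_R,\qquad H=cp_A-2/\eta+2-\varepsilon-I.$$

Here $P\le p_R\le P+4/\eta$. Using $e^x\le1+x+x^2$ for $0\le x\le1$, we get
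$$2/\eta+2t\ \le\ cp_A\ \le\ 2/\eta+2t+2\eta M^2+16\eta^2\ \le\ 2/\eta+2t+\varepsilon/10.$$

By Lemma 9, the point $(t^*,2j+2)$ lies on the path, and there $H\le\varepsilon/40+\varepsilon/10-\varepsilon<0$. At $(M,2M-2)$ we have $H>0$. So $H=0$ at some point of the path.

At that point, complete both gadgets using Lemma 8. Let the anchor spend everything on $R$, which is optimal for her because $t\ge2$. Let the limited buyer spend $cp_A<3/\eta$ on $A$. Then $R$ earns $p_R$, and $H=0$ says that $A$ earns $d_A$. This is an equilibrium, which proves part 1.

**Step 4: money-clearing markets.** Modify the market so that the limited buyer also values $R$, at $1/2$. Any set of buyers containing her or the anchor now values a good with no earning limit. By Lemma 8, the gadget buyers can spend their full budgets within all earning limits, paying at most $4M<d_A$ to $A$. So the modified market is money clearing.

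In both markets, every equilibrium has $p_R\ge P$. If also $p_A\le3P/2$, the limited buyer strictly prefers $A$ to $R$. The two markets therefore have the same equilibria with $p_A\le3P/2$. Every equilibrium of the original market satisfies this bound, because $cp_A<3/\eta$. Hence the modified market has an equilibrium with $p_A\le3P/2$ if and only if the PARTITION instance is solvable. This proves part 2. ∎

## 7 Discussion

Our results separate three tasks in markets with both kinds of limits. Finding some equilibrium under money clearing takes quasi-polynomial time, and polynomial time when the number of utility limits is fixed. Finding a cheapest equilibrium is NP-hard, and deciding existence without money clearing is NP-complete. In particular, unless P = NP, money clearing cannot be refined into an efficiently testable characterization of existence. Our reduction uses exponentially large numbers, so it proves only weak NP-hardness.

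Whether money-clearing markets can be solved in polynomial time for unbounded $k$ remains open. After Lemma 2, our search uses only monotonicity, and general monotone maps admit no polynomial-time fixed-point algorithm under cryptographic assumptions [1]. A polynomial bound would therefore probably need more of the market's flow structure, such as the balanced flows of [6].

## References

[1] E. Batziou, J. Fearnley, A. Hollender, R. Savani. No polynomial-time algorithm for Tarski fixed points unless cryptographic assumptions fail. arXiv:2611.27977, 2026.

[2] X. Bei, J. Garg, M. Hoefer, K. Mehlhorn. Earning and utility limits in Fisher markets. *ACM Transactions on Economics and Computation*, 2019.

[3] X. Chen, Y. Li, M. Yannakakis. Reducing Tarski to Unique Tarski (in the black-box model). *CCC*, 2023.

[4] X. Chen, R. Gao, Y. Li, A. Rubinstein, M. Yannakakis. Tarski fixed points in quasi-FPT queries. arXiv:2610.07055, 2026.

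[5] R. Cole, N. Devanur, V. Gkatzelis, K. Jain, T. Mai, V. Vazirani, S. Yazdanbod. Convex program duality, Fisher markets, and Nash social welfare. *EC*, 2017.

[6] N. Devanur, C. Papadimitriou, A. Saberi, V. Vazirani. Market equilibrium via a primal–dual algorithm for a convex program. *Journal of the ACM*, 2008.

[7] Y. Disser, M. Skutella. The simplex algorithm is NP-mighty. *SODA*, 2015.

[8] J. Fearnley, P. Goldberg, A. Hollender, R. Savani. The complexity of gradient descent: CLS = PPAD ∩ PLS. *Journal of the ACM*, 2023.

[9] J. Garg, M. Hoefer, K. Mehlhorn. Satiation in Fisher markets and approximation of Nash social welfare. *Mathematics of Operations Research*, 2024. arXiv:1707.04428.

[10] J. Garg, E. Lock, V. Vazirani. Efficiently restructuring sovereign debt via Arctic auctions with convex costs. arXiv:2606.09631, 2026.

[11] N. Littlestone, M. Warmuth. The weighted majority algorithm. *Information and Computation*, 1994.

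[12] Q. Liu, S. Ma, Y. Tao, M. Yang, W. Zheng. Competitive equilibrium for linear chores is CLS-complete. arXiv:2611.06589, 2026.

[13] OpenAI. Deterministic quasipolynomial-time mean-payoff games; and Turn-based stochastic mean-payoff games in deterministic quasipolynomial time. Preprints, github.com/openai/math, 2026.

[14] P. Parys. Parity games: Zielonka's algorithm in quasi-polynomial time. *MFCS*, 2019.

[15] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.

[16] N. Zadeh. A bad network problem for the simplex method and other minimum cost flow algorithms. *Mathematical Programming*, 1973.
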